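\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}

\title{Variation of the Hilbert series of Solomon--Terao algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

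\begin{document}
\maketitle

\begin{abstract}
The Solomon--Terao algebra $\ST(\cA,\eta)$ is a finite-dimensional graded
algebra built from a central hyperplane arrangement $\cA$ and a
non-degenerate form $\eta$ of degree $d$. For tame arrangements, its
Hilbert series is known to depend only on $\cA$ and $d$. We show that
this fails for general arrangements, even for the total dimension. There
are counterexamples in every degree $d\geq 2$ and in every ambient
dimension $\ell\geq 4$, which is the optimal range. They come from a
duality between the first homology of the Solomon--Terao complex and the
quotient of an Artinian complete intersection by $\eta$. We also prove
that independence of $\eta$ holds for all products of $\cA$ with Boolean
arrangements exactly when the logarithmic characteristic scheme of $\cA$
is Cohen--Macaulay.
\end{abstract}

\tableofcontents

\section*{Introduction}

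Abe, Maeno, Murai and Numata \cite{AMMN} attached a family of Artinian
algebras to every hyperplane arrangement, using a complex introduced by
Solomon and Terao \cite{ST}. These algebras include the coinvariant
algebras of Weyl groups and the cohomology rings of regular nilpotent
Hessenberg varieties \cite{AHMMS}. The construction involves an auxiliary
polynomial $\eta$. We decide here whether the Hilbert series of the
resulting algebra is independent of that choice.

Let $\cA$ be a finite set of linear hyperplanes in $\C^\ell$, with
defining linear forms $\alpha_H\in S:=\C[x_1,\ldots,x_\ell]$. For
$f\in S$, write $\iota_f$ for contraction with the differential of $f$.
The modules of \emph{logarithmic polyvector fields} are:
\[
D^p(\cA):=\big\{\theta\in \wedge^p\Der(S)\ \big|\ \iota_{\alpha_H}\theta\in
\alpha_H\cdot\wedge^{p-1}\Der(S)\ \text{ for all } H\in\cA\big\}~.
\]
Fix $d\geq 2$. Let $U_d(\cA)\subset S_d$ be the non-empty Zariski open
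set of forms whose restriction to each flat of $\cA$ has no critical
point except the origin. For $\eta\in U_d(\cA)$, the
\emph{Solomon--Terao complex} $K(\cA,\eta)$ has terms
$K_p:=D^p(\cA)(-p(d-1))$ and differential $\iota_\eta$. Its homology
$H_\bullet(\cA,\eta)$ is finite-dimensional
\cite[Proposition 2.8]{AMMN}. The \emph{Solomon--Terao algebra} is:
\[
\ST(\cA,\eta):=H_0(\cA,\eta)=S\big/\big(\theta(\eta)\ |\ \theta\in D^1(\cA)\big)~.
\]
The graded Euler characteristic of the complex is the polynomial:
\begin{equation}
\label{euler}
\Psi_d(\cA;t):=\sum_{p}(-1)^p\,t^{p(d-1)}\,\Hilb(D^p(\cA);t)
=\sum_i(-1)^i\,\Hilb(H_i(\cA,\eta);t)~,
\end{equation}
which does not involve $\eta$. By the formula of \cite{ST}, the number
$\Psi_2(\cA;1)$ equals the total Betti number $b(\cA)$ of the complement
of $\cA$.

The arrangement is called \emph{tame} if each $D^p(\cA)$ has projective
dimension at most $\ell-p$. In that case the higher homology vanishes
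\cite[Proposition 2.12]{AMMN}, so the Hilbert series of $\ST(\cA,\eta)$
equals $\Psi_d(\cA;t)$ for all $\eta\in U_d(\cA)$. The closest results
beyond the tame case are those of Cai, Chen, Zeng and Zhang \cite{CCZZ}.
They prove that the top degree of $\ST(\cA,\eta)$ is always
$|\cA|+\ell(d-2)$, with one-dimensional top component, that the higher
homology vanishes only for tame arrangements, and that
$\dim\ST(\cA,\eta)\geq b(\cA)$ when $d=2$, sometimes strictly. None of
these statements distinguishes one element of $U_d(\cA)$ from another. To
our knowledge, the following question has remained open:

\begin{quote}
\emph{Is the Hilbert series of $\ST(\cA,\eta)$ independent of
$\eta\in U_d(\cA)$ for every arrangement $\cA$?}
\end{quote}

The answer is negative, as the following family shows. Take $\ell=4$,
read indices modulo $4$ and put $z:=x_1+x_2+x_3+x_4$. For a quadruple
$\bk=(k_1,k_2,k_3,k_4)$ of positive integers, set:
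\begin{equation}
\label{pq}
p_i:=\prod_{a=0}^{k_i-1}(x_i+az)~,\qquad
q_i:=\prod_{c=0}^{k_i+k_{i+1}-2}(x_i+x_{i+1}+cz)~.
\end{equation}
Let $\cA_\bk$ be the arrangement with defining polynomial
$z\prod_{i=1}^4p_iq_i$. It has $n:=3(k_1+k_2+k_3+k_4)-3$ hyperplanes. For
$\bk=(1,1,1,1)$, it is the cographic arrangement of $K_{3,3}$, a known
non-tame example (see \cite{CDFV}).

\begin{mainthm}
\label{thm:A}
For every $\bk$, every $d\geq 2$ and every $\eta\in U_d(\cA_\bk)$, we
have $H_i(\cA_\bk,\eta)=0$ for $i\geq 2$, and there is an isomorphism of
graded $S$-modules:
\[
H_1(\cA_\bk,\eta)\simeq \big(S/(p_1,p_2,p_3,p_4,\eta)\big)^\vee(7-n-3d)~,
\]
where ${}^\vee$ denotes the graded $\C$-linear dual. Consequently:
\[
\Hilb(\ST(\cA_\bk,\eta);t)=\Psi_d(\cA_\bk;t)+
t^{\,n+3d-7}\,\Hilb\big(S/(p_1,p_2,p_3,p_4,\eta);t^{-1}\big)~.
\]
\end{mainthm}

\noindent The last term varies with $\eta$, and this answers the question.

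\begin{mainthm}
\label{thm:B}
Let $d\geq 2$ and $\bk=(d,d,1,1)$. As $\eta$ runs over $U_d(\cA_\bk)$,
the values taken by $\dim_\C\ST(\cA_\bk,\eta)$ are exactly the
$\lfloor d/2\rfloor+1$ distinct numbers:
\[
\Psi_d(\cA_\bk;1)+d^2-a(d-a)~,\qquad a=0,1,\ldots,\lfloor d/2\rfloor~.
\]
For every $\ell\geq 4$, there is an essential arrangement in $\C^\ell$,
defined over $\Z$, for which the dimension takes at least this many
values. For $\ell\leq 3$, the Hilbert series never depends on $\eta$.
\end{mainthm}

\noindent For instance, $\cA:=\cA_{(2,2,1,1)}$ has fifteen hyperplanes,
and the positive definite quadrics $\eta_0:=x_1^2+x_2^2+x_3^2+x_4^2$ and
$\eta_1:=\eta_0+x_1x_2$ satisfy:
\begin{equation}
\label{example}
\dim_\C\ST(\cA,\eta_0)=b(\cA)+3~,\qquad \dim_\C\ST(\cA,\eta_1)=b(\cA)+4~.
\end{equation}

Our last result identifies the condition which replaces tameness. The
\emph{logarithmic characteristic scheme} of $\cA$ (see \cite{Saito}) is
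the spectrum of the ring:
\[
R(\cA):=S[\xi_1,\ldots,\xi_\ell]\Big/\Big(\sum_i\theta(x_i)\,\xi_i\ \Big|\
\theta\in D^1(\cA)\Big)~.
\]
Let $\cB_r$ be the Boolean arrangement, which consists of the coordinate
hyperplanes of $\C^r$.

\begin{mainthm}
\label{thm:C}
Let $\cA$ be a central arrangement and let $d\geq 2$. The following are
equivalent:
\begin{enumerate}
\item[(a)] The ring $R(\cA)$ is Cohen--Macaulay.
\item[(b)] For every $r\geq 0$, the Hilbert series of
$\ST(\cA\times\cB_r,\eta)$ is constant on $U_d(\cA\times\cB_r)$.
\item[(c)] For every $r\geq 0$, the dimension of
$\ST(\cA\times\cB_r,\eta)$ is constant on $U_d(\cA\times\cB_r)$.
\end{enumerate}
\end{mainthm}

\noindent The dimension of $\ST(\cA,\eta)$ is the Bruce--Roberts number
of $\eta$ relative to $\cA$. The use of condition (a) to control such
numbers goes back to \cite{BR}, so the new part of Theorem \ref{thm:C} is
the converse. The Boolean factors cannot be left out (see Remark
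\ref{rem:stable}).

The Solomon--Terao complex is exact away from the origin, so its homology
can be computed from cohomology with supports at the origin. We prove
Theorem \ref{thm:A} by combining the resulting spectral sequence with
local duality. Section \ref{sec:duality} collects the homological tools.
Section \ref{sec:four} applies them to an arbitrary arrangement in
$\C^4$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section
\ref{sec:variation}, and Theorem \ref{thm:C} in Section \ref{sec:CM}.

\paragraph{Conventions and notation.}
We set $\deg x_i=1$ and $\deg\partial_i=0$, where
$\partial_i:=\partial/\partial x_i$. Shifts and duals are graded by
$M(a)_j=M_{a+j}$ and $(M^\vee)_j=\Hom_\C(M_{-j},\C)$. We write
$M^\ast:=\Hom_S(M,S)$ and $\Ext^i(M):=\Ext^i_S(M,S)$. Local cohomology at
$\fm:=(x_1,\ldots,x_\ell)$ is denoted by $H^q_\fm$, and
$\theta_E:=\sum_ix_i\partial_i$ is the Euler field. The whole space
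counts as a flat.

We use the following standard facts \cite{Saito,OT}. The modules
$D^p(\cA)$ are reflexive and closed under the wedge product. They agree
with $\wedge^pD^1(\cA)$ at primes of height one. Moreover, $D^0(\cA)=S$
and $D^\ell(\cA)\simeq S(-|\cA|)$. For commutative algebra we refer to
\cite{BH}.

\section{Duality and cohomology with supports}
\label{sec:duality}

This section contains three lemmas on finitely generated graded
$S$-modules. Local cohomology of logarithmic modules was studied in
\cite{DSSWW}, and the spectral sequence in the first lemma is the one
used in \cite{CCZZ} to find the top degree.

\begin{Lemma}
\label{lem:spectral}
Let $K=(K_\ell\to\cdots\to K_0)$ be a complex of reflexive modules whose
homology has finite length, with $K_\ell$ free.
\begin{enumerate}
\item If $\ell\leq 3$, then $H_i(K)=0$ for $i\geq 1$.
\item If $\ell=4$, then $H_i(K)=0$ for $i\geq 2$ and
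$H_1(K)\simeq\ker\big(H^2_\fm(K_3)\to H^2_\fm(K_2)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The homology of $K$ is $\fm$-torsion, so tensoring $K$ with the \v Cech
complex of $x_1,\ldots,x_\ell$ does not change it. This gives a spectral
sequence:
\[
E_1^{-p,q}=H^q_\fm(K_p)\ \Longrightarrow\ H_{p-q}(K)~,\qquad
d_r:E_r^{-p,q}\to E_r^{-p+r,\,q-r+1}~.
\]
A reflexive module has depth at least $\min(2,\ell)$, and $K_\ell$ has
depth $\ell$. For $\ell\leq 3$, every term with $p>q$ therefore vanishes.
For $\ell=4$, the only such term which can be non-zero is $E_1^{-3,2}$.
It receives no differential. For $r\geq 2$, the differential $d_r$
leaving it lands in a term with $q\leq 1$, which is zero.
\end{proof}

\noindent In the next two lemmas we assume $\ell=4$.

\begin{Lemma}
\label{lem:dual}
For every module $M$ we have
$H^2_\fm(M^\ast)\simeq H^0_\fm(\Ext^1(M))$.
\end{Lemma}

\begin{proof}
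Choose a free resolution $F_\bullet$ of $M$. Let
$B\subset Z\subset F_1^\ast$ be the coboundaries and the cocycles of the
dual complex. There are exact sequences:
\[
0\to M^\ast\to F_0^\ast\to B\to 0~,\qquad 0\to B\to Z\to\Ext^1(M)\to 0~.
\]
The first gives $H^2_\fm(M^\ast)\simeq H^1_\fm(B)$. The module $Z$ is the
kernel of a map between free modules, so it has depth at least two.
Hence the second sequence gives
$H^1_\fm(B)\simeq H^0_\fm(\Ext^1(M))$.
\end{proof}

\begin{Lemma}
\label{lem:small}
Let $M$ be a module.
\begin{enumerate}
\item If $M$ has finite length, then $\Ext^i(M)=0$ for $i\leq 3$ and
$\Ext^4(M)\simeq M^\vee(4)$.
\item If $M$ has Krull dimension at most one, then $\Ext^2(M)=0$ and
$H^0_\fm(\Ext^3(M))=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement and the vanishing of $\Ext^2(M)$ follow from graded
local duality. By the first statement, dividing $M$ by $H^0_\fm(M)$ does
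not change $\Ext^3(M)$. We may thus assume that some linear form $y$ is a
non-zero-divisor on $M$. Then $M/yM$ has finite length, so
$\Ext^3(M/yM)=0$. It follows that $y$ acts injectively on $\Ext^3(M)$.
\end{proof}

\section{The Solomon--Terao complex in dimension four}
\label{sec:four}

Throughout this section, $\cA$ is any arrangement of $n\geq 1$
hyperplanes in $\C^4$, and $z$ is the defining form of one of them. We
abbreviate $D^p:=D^p(\cA)$.

\subsection{Splitting off the Euler field}

Set $L^p:=\{\theta\in D^p\ |\ \iota_z\theta=0\}$.

\begin{Lemma}
\label{lem:split}
We have $D^p=L^p\oplus\theta_E\wedge L^{p-1}\simeq L^p\oplus L^{p-1}(-1)$.
Moreover, $L^3\simeq S(1-n)$ and $L^2\simeq (L^1)^\ast(1-n)$.
\end{Lemma}

\begin{proof}
For $\theta\in D^p$, the field $\kappa\theta:=z^{-1}\iota_z\theta$ has
polynomial coefficients and is killed by $\iota_z$. Let $\alpha$ define
another hyperplane of $\cA$. Then $\alpha$ divides
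$z\,\iota_\alpha\kappa\theta=-\iota_z\iota_\alpha\theta$, and hence
divides $\iota_\alpha\kappa\theta$. Thus $\kappa$ maps $D^p$ to
$L^{p-1}$. The identity
$\kappa(\theta_E\wedge\theta)+\theta_E\wedge\kappa\theta=\theta$ now
yields the splitting.

Since $L^4=0$ and $D^4\simeq S(-n)$, we obtain $L^3\simeq S(1-n)$. The
wedge product defines a map $L^2\to\Hom_S(L^1,L^3)$ between reflexive
modules. At a prime of height one, $L^1$ is free of rank three and
$L^p=\wedge^pL^1$, so the map is bijective there. It is therefore an
isomorphism.
\end{proof}

\subsection{A formula for the first homology}

Put $N(\cA):=H^2_\fm(L^2)$. Contraction with a differential anticommutes
with $\iota_z$, so $\iota_\eta$ maps $L^2$ to $L^1$. It induces a map
$\iota_\eta:N(\cA)\to H^2_\fm(L^1)$.

\begin{Proposition}
\label{prop:H1}
We have $N(\cA)\simeq H^0_\fm(\Ext^1(L^1))(1-n)$. For $\eta\in U_d(\cA)$,
the modules $H_i(\cA,\eta)$ vanish for $i\geq 2$, and:
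\[
H_1(\cA,\eta)\simeq\big\{v\in N(\cA)\ \big|\ \eta v=0,\
\iota_\eta v=0\big\}(2-3d)~.
\]
\end{Proposition}

\begin{proof}
The first claim follows from Lemmas \ref{lem:dual} and \ref{lem:split}.
For the others, apply Lemma \ref{lem:spectral} to $K(\cA,\eta)$. Since
$L^3$ is free, we have:
\[
H^2_\fm(K_3)=H^2_\fm(\theta_E\wedge L^2)(3-3d)\simeq N(\cA)(2-3d)~.
\]
For $w\in L^2$, Euler's identity gives
$\iota_\eta(\theta_E\wedge w)=d\cdot\eta\,w-\theta_E\wedge\iota_\eta w$.
The two terms lie in the two summands of
$D^2=L^2\oplus\theta_E\wedge L^1$. So the kernel in Lemma
\ref{lem:spectral} is the one stated.
\end{proof}

\begin{Remark}
The module $N(\cA)$ has finite length, and both $\eta$ and
$\iota_\eta=\sum_i(\partial_i\eta)\,\iota_{x_i}$ have coefficients in
$\fm^{d-1}$. Both therefore vanish on $N(\cA)$ when $d$ is large. For a
fixed arrangement in $\C^4$, the Hilbert series can thus vary with $\eta$
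for only finitely many $d$. This is why the arrangement in Theorem
\ref{thm:B} has to grow with $d$.
\end{Remark}

\section{Variation of the Hilbert series}
\label{sec:variation}

We now compute the terms of Proposition \ref{prop:H1} for $\cA=\cA_\bk$,
with $z=x_1+x_2+x_3+x_4$.

\subsection{The arrangements $\cA_\bk$}

Modulo $z$, each linear factor in \eqref{pq} is, up to sign, one of the
six pairwise non-proportional forms:
\[
x_1~,\quad x_2~,\quad x_3~,\quad x_4~,\quad x_1+x_2~,\quad x_2+x_3~.
\]
On the affine hyperplane $z=1$, the factors of $q_1$ vanish where
$x_1+x_2$ takes certain integer values $\leq 0$. Those of $q_3$ vanish
where it takes certain integer values $\geq 1$. The same holds for $q_2$,
$q_4$ and $x_2+x_3$. Hence $z\prod_ip_iq_i$ is square-free, of degree
$n$. Let:
\[
J:=(p_1,p_2,p_3,p_4)\subset S~.
\]

\begin{Lemma}
\label{lem:J}
The algebra $S/J$ is finite-dimensional, so the $p_i$ form a regular
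sequence in any order. Moreover, $q_i\in(p_i,p_{i+1})$ for each $i$.
\end{Lemma}

\begin{proof}
At a common zero of the $p_i$, we have $x_i=-a_iz$ with integers
$a_i\geq 0$. Summing gives $(1+\sum_ia_i)z=0$. So $z=0$, and then all
$x_i$ vanish.

For the second claim, write $u^{(j)}:=u(u+z)\cdots(u+(j-1)z)$. With
$e:=k_i+k_{i+1}-1$, the Chu--Vandermonde identity reads:
\[
q_i=(x_i+x_{i+1})^{(e)}=\sum_{j=0}^{e}\binom{e}{j}\,x_i^{(j)}\,x_{i+1}^{(e-j)}~.
\]
In each term, either $j\geq k_i$ or $e-j\geq k_{i+1}$. Each term is thus
divisible by $p_i$ or by $p_{i+1}$.
\end{proof}

\subsection{Computation of the module $N(\cA_\bk)$}

Let $F$ be the module of all $\theta\in\Der(S)$ which satisfy:
\[
\theta(z)=0~,\qquad \theta(x_i)\in(p_i)\ \text{ for all } i~,\qquad
\theta(x_1+x_2)\in(q_1q_3)~.
\]
The description of the hyperplanes given above shows that:
\begin{equation}
\label{L1}
L^1=\big\{\theta\in F\ \big|\ \theta(x_2+x_3)\in(q_2q_4)\big\}~.
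\end{equation}

\begin{Lemma}
\label{lem:free}
The module $F$ is free. It contains $p_1p_2(\partial_1-\partial_2)$ and
$p_3p_4(\partial_3-\partial_4)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:J}, we can write
$q_1q_3=g_1p_1+g_2p_2=-g_3p_3-g_4p_4$ with homogeneous $g_i$. The field
$\sum_ig_ip_i\partial_i$ then lies in $F$. So the map $F\to S$ given by
$\theta\mapsto\theta(x_1+x_2)/(q_1q_3)$ is onto.

A field in its kernel satisfies $\theta(x_1)=-\theta(x_2)$ and
$\theta(x_3)=-\theta(x_4)$. Since the $p_i$ are pairwise coprime, the
kernel is freely generated by the two fields in the statement.
\end{proof}

\noindent Consider the homogeneous ideals:
\[
\fa:=\{\theta(x_2+x_3)\ |\ \theta\in F\}+(q_2q_4)~,\qquad
\fb:=(p_2,p_3)\cap(p_4,p_1)~.
\]

\begin{Lemma}
\label{lem:ab}
We have $\fa\subset\fb$, and $\fb/\fa$ has Krull dimension at most one.
\end{Lemma}

\begin{proof}
For $\theta\in F$, the element $\theta(x_2+x_3)=-\theta(x_4+x_1)$ lies in
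$\fb$. So does $q_2q_4$, by Lemma \ref{lem:J}. This proves the inclusion.

Suppose that a prime $\fp$ of height at most two lies in the support of
$\fb/\fa$. Then $\fp$ contains $\fa$. By Lemma \ref{lem:free}, it contains
$p_1p_2$ and $p_3p_4$. Hence:
\[
\fp=(x_i+az,\ x_j+bz)\qquad\text{with } i\in\{1,2\},\ j\in\{3,4\}
\text{ and } a,b\in\Z~.
\]
The prime $\fp$ also contains a linear factor of $q_2q_4$. So $x_2+x_3$
lies in the span of $x_i$, $x_j$ and $z$. This forces $\{i,j\}=\{2,3\}$
or $\{i,j\}=\{1,4\}$.

Neither of the two remaining coordinates lies in that span. So the two
polynomials $p_s$ with $s\notin\{i,j\}$ are units at $\fp$. It follows
that:
\[
\fa_\fp\supset(p_1p_2,\,p_3p_4)_\fp=(p_i,p_j)_\fp\supset\fb_\fp~,
\]
which contradicts the choice of $\fp$.
\end{proof}

\begin{Proposition}
\label{prop:N}
There is an isomorphism of graded $S$-modules
$N(\cA_\bk)\simeq(S/J)^\vee(5-n)$.
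\end{Proposition}

\begin{proof}
By \eqref{L1}, the map $(\theta,g)\mapsto\theta(x_2+x_3)-g\,q_2q_4$ fits
into an exact sequence of graded modules:
\[
0\longrightarrow L^1\longrightarrow F\oplus S(-\deg q_2q_4)
\longrightarrow S\longrightarrow S/\fa\longrightarrow 0~.
\]
The two middle terms are free, so $\Ext^1(L^1)\simeq\Ext^3(S/\fa)$. By
Lemmas \ref{lem:small} and \ref{lem:ab}, the sequence:
\[
0\longrightarrow\Ext^3(S/\fb)\longrightarrow\Ext^3(S/\fa)
\longrightarrow\Ext^3(\fb/\fa)
\]
is exact and its last term has no $\fm$-torsion. Therefore:
\[
H^0_\fm(\Ext^1(L^1))\simeq H^0_\fm(\Ext^3(S/\fb))~.
\]
Finally, consider the exact sequence:
\[
0\longrightarrow S/\fb\longrightarrow S/(p_2,p_3)\oplus S/(p_4,p_1)
\longrightarrow S/J\longrightarrow 0~.
\]
Its middle term has projective dimension two. Hence
$\Ext^3(S/\fb)\simeq\Ext^4(S/J)\simeq(S/J)^\vee(4)$, which has finite
length. Proposition \ref{prop:H1} now gives the claim.
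\end{proof}

\subsection{Vanishing of the contraction}

\begin{Proposition}
\label{prop:contraction}
For every $f\in S$, the map $\iota_f:N(\cA_\bk)\to H^2_\fm(L^1)$ is zero.
\end{Proposition}

\begin{proof}
Let $w\in L^2$. Since $\iota_zw=0$, we have
$\iota_{x_i}w=\iota_{x_i+az}w$ for all $a$. This field is thus divisible
by every factor of $p_i$. So $\kappa_iw:=p_i^{-1}\iota_{x_i}w$ is a
polynomial vector field.

The field $\kappa_iw$ annihilates $z$ and $x_i$, and hence every factor
of $p_i$. Any other defining form $\alpha$ of $\cA_\bk$ is prime to $p_i$
and divides
$p_i\cdot(\kappa_iw)(\alpha)=-\iota_{x_i}\iota_\alpha w$. Therefore
$\kappa_iw\in L^1$.

We have obtained $S$-linear maps $\kappa_i:L^2\to L^1$ such that:
\[
\iota_f=\sum_{i=1}^4(\partial_if)\,p_i\,\kappa_i\qquad\text{on } L^2~.
\]
The same relation holds for the induced maps on local cohomology. By
Proposition \ref{prop:N}, each $p_i$ annihilates $N(\cA_\bk)$.
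\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}
Proposition \ref{prop:H1} gives the vanishing for $i\geq 2$. Combined
with Propositions \ref{prop:N} and \ref{prop:contraction}, it identifies
$H_1(\cA_\bk,\eta)$ with the kernel of multiplication by $\eta$ on
$(S/J)^\vee(7-n-3d)$. This kernel is dual to the cokernel of
multiplication by $\eta$ on $S/J$, which gives the stated isomorphism.
The formula for the Hilbert series follows from \eqref{euler}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $\bk=(d,d,1,1)$, so that $p_3=x_3$ and $p_4=x_4$. A bar will denote
the image of a polynomial in $\bar S:=S/(x_3,x_4)=\C[x_1,x_2]$. Then
$\bar p_1$ and $\bar p_2$ are coprime binary forms of degree $d$, and
$S/J=\bar S/(\bar p_1,\bar p_2)$.

\begin{Lemma}
\label{lem:bertini}
Every class in $(S/J)_d$ has a representative in $U_d(\cA_\bk)$.
\end{Lemma}

\begin{proof}
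Let $g\in S_d$. The space $J_d$ contains $p_1$, $p_2$, $x_3^d$ and
$x_4^d$, so it has no base point in $\mathbb{P}^3$. Take a general pair
$(c,h)\in\C\times J_d$. By Bertini's theorem, $cg+h$ cuts out a smooth
(possibly empty) hypersurface in the projectivization of each non-zero
flat. By Euler's identity, it lies in $U_d(\cA_\bk)$. Since $c\neq 0$, so
does $g+h/c$.
\end{proof}

\begin{Lemma}
\label{lem:binary}
As $g$ runs over $\bar S_d$, the values of
$\dim_\C\bar S/(\bar p_1,\bar p_2,g)$ are exactly the numbers
$d^2-a(d-a)$ with $a\in\Z$ and $0\leq a\leq d/2$.
\end{Lemma}

\begin{proof}
The syzygies of $(\bar p_1,\bar p_2,g)$ form a free module of rank two.
So the quotient has a free resolution:
\[
0\longrightarrow\bar S(-d-a_1)\oplus\bar S(-d-a_2)\longrightarrow
\bar S(-d)^3\longrightarrow\bar S~,\qquad 0\leq a_1\leq a_2~.
\]
Its Hilbert series is $(1-3t^d+t^{d+a_1}+t^{d+a_2})/(1-t)^2$. This is a
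polynomial, so $a_1+a_2=d$. Its value at $t=1$ is $d^2-a_1(d-a_1)$.

It remains to realize each integer $a$ with $0\leq a\leq d/2$ as $a_1$.
The form $x_1^a\bar p_1+x_2^a\bar p_2$ is non-zero, because $\bar p_1$
and $\bar p_2$ are coprime of degree $d>a$. Factor it as $\gamma g$ with
$\deg\gamma=a$ and $\deg g=d$. Then $(x_1^a,x_2^a,-\gamma)$ is a syzygy
whose entries have degree $a$ and no common factor. If $a<a_2$, this
syzygy is a multiple of the first basis element, so $a=a_1$. Otherwise
$d/2\geq a\geq a_2\geq d/2$, and again $a=a_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} gives:
\[
\dim_\C\ST(\cA_\bk,\eta)=\Psi_d(\cA_\bk;1)+
\dim_\C\bar S/(\bar p_1,\bar p_2,\bar\eta)~.
\]
The list of values follows from Lemmas \ref{lem:bertini} and
\ref{lem:binary}. They are distinct because $a(d-a)$ is strictly
increasing for $0\leq a\leq d/2$.

Let $\cA$ be any arrangement, and let $w_1,\ldots,w_r$ be the coordinates
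of $\C^r$. The module $D^1(\cA\times\cB_r)$ is generated by $D^1(\cA)$
and the fields $w_j\partial_{w_j}$. The flats of $\cA\times\cB_r$ are
products of flats. Hence, for $\eta\in U_d(\cA)$, the form
$\eta+\sum_jw_j^d$ lies in $U_d(\cA\times\cB_r)$ and:
\begin{equation}
\label{product}
\ST\Big(\cA\times\cB_r,\ \eta+\sum_jw_j^d\Big)\simeq
\ST(\cA,\eta)\otimes_\C\C[w_1,\ldots,w_r]/(w_1^d,\ldots,w_r^d)~.
\end{equation}
Thus $\cA_\bk\times\cB_{\ell-4}$ has the required property for
$\ell\geq 4$. For $\ell\leq 3$, Lemma \ref{lem:spectral} and
\eqref{euler} show that the Hilbert series equals $\Psi_d(\cA;t)$.
\end{proof}

\begin{Remark}
For $d=2$, we have $\bar p_1=2x_1^2+x_1x_2$ and
$\bar p_2=x_1x_2+2x_2^2$. The algebra $S/J$ has Hilbert function
$(1,2,1)$. The forms $\eta_0$ and $\eta_1$ of the introduction are
positive definite and all flats are defined over $\mathbb{R}$, so both
forms lie in $U_2(\cA_\bk)$. We have $2\bar\eta_1=\bar p_1+\bar p_2$,
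whereas $\bar\eta_0$ is not in the span of $\bar p_1$ and $\bar p_2$.
This proves \eqref{example}. By Theorem \ref{thm:A}, the two Hilbert
series differ by $t^{12}$.
\end{Remark}

\section{The Cohen--Macaulay criterion}
\label{sec:CM}

In this section, $\cA$ is again an arbitrary arrangement in $\C^\ell$.

\subsection{Solomon--Terao algebras as Artinian reductions}

Grade $R:=R(\cA)$ by $\deg x_i=1$ and $\deg\xi_i=d-1$. For
$\eta\in U_d(\cA)$, the elements $y_i:=\xi_i-\partial_i\eta$ are
homogeneous of degree $d-1$, and:
\[
R/(y_1,\ldots,y_\ell)\simeq\ST(\cA,\eta)~,\qquad
R/(\xi_1,\ldots,\xi_\ell)\simeq S~.
\]
So $R$ has Krull dimension $\ell$, and the $y_i$ form a homogeneous
system of parameters. The ring $R$ is a finite module over its polynomial
subring $T:=\C[y_1,\ldots,y_\ell]$. It is Cohen--Macaulay if and only if
it is free over $T$. In that case:
\begin{equation}
\label{CMseries}
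\Hilb(\ST(\cA,\eta);t)=(1-t^{d-1})^\ell\,\Hilb(R;t)~.
\end{equation}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}
Assume (a). The ring $R(\cA\times\cB_r)$ is the tensor product over $\C$
of $R$ with $r$ copies of $\C[w,\zeta]/(w\zeta)$. It is therefore
Cohen--Macaulay, and \eqref{CMseries} gives (b). Clearly (b) implies (c).

Now suppose that (a) fails. Fix $\eta\in U_d(\cA)$ and put
$e:=\dim_\C\ST(\cA,\eta)$. A minimal graded presentation of $R$ over $T$
has $e$ generators. Its matrix $\Phi$ is non-zero, because $R$ is not
free. Choose $s\geq 1$ such that some non-zero entry of $\Phi$ has degree
at most $s$ in each $y_i$. Take $r:=\ell s$ new variables $w_{ij}$, with
$1\leq i\leq\ell$ and $1\leq j\leq s$. Define:
\[
C:=\C[w_{ij}]/(w_{ij}^d)~,\qquad
\rho:T\to C~,\quad \rho(y_i):=\sum_{j=1}^sw_{ij}^{d-1}~.
\]
The elements $w_{ij}^{d-1}$ square to zero in $C$. For $a\leq s$, it
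follows that $\rho(y_i^a)$ is $a!$ times the $a$-th elementary symmetric
function of $w_{i1}^{d-1},\ldots,w_{is}^{d-1}$. Hence the monomials of
degree at most $s$ in each $y_i$ have linearly independent images in $C$.
So $\rho(\Phi)\neq 0$, and:
\begin{equation}
\label{drop}
\dim_\C(R\otimes_TC)<e\cdot\dim_\C C=e\,d^r~.
\end{equation}

Consider the forms:
\[
\eta_\varepsilon:=\eta+\sum_{i,j}w_{ij}^d+
\varepsilon\sum_{i,j}x_i\,w_{ij}^{d-1}~,\qquad\varepsilon\in\C~.
\]
For $\varepsilon=0$, this form lies in $U_d(\cA\times\cB_r)$, and its
Solomon--Terao algebra has dimension $e\,d^r$ by \eqref{product}. Since
$U_d(\cA\times\cB_r)$ is open, it contains $\eta_\varepsilon$ for all but
finitely many $\varepsilon$.

Write $\varepsilon=c^{d-1}$ with $c\neq 0$, and substitute $w_{ij}/c$ for
$w_{ij}$. This substitution preserves $\cA\times\cB_r$ and turns
$\eta_\varepsilon$ into
$\eta+c^{-d}\sum w_{ij}^d+\sum x_iw_{ij}^{d-1}$. With
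$\gamma:=c^d(d-1)/d$, we obtain:
\[
\ST(\cA\times\cB_r,\eta_\varepsilon)\simeq
R[w_{ij}]\Big/\Big(y_i-\sum_jw_{ij}^{d-1}~,\ \
w_{ij}^d+\gamma\,x_iw_{ij}^{d-1}\Big)~.
\]
The right-hand side makes sense for every $\gamma\in\C$. It is a quotient
of $S[w_{ij}]$ by homogeneous forms which depend polynomially on
$\gamma$, and at $\gamma=0$ it equals $R\otimes_TC$. The dimension of each
graded component is upper semicontinuous in $\gamma$. Once one component
vanishes, so do all later ones. By \eqref{drop}, the total dimension is
therefore smaller than $e\,d^r$ for all but finitely many $\gamma$. Thus
(c) fails.
\end{proof}

\begin{Remark}
\label{rem:stable}
Condition (b) for $r=0$ alone does not imply (a), even if it holds for
all $d$. Take $\cA=\cA_{(3,1,1,1)}$, for which $S/J=\C[x_1]/(x_1^3)$. The
$x_1$-axis is a flat, so every $\eta\in U_d(\cA)$ contains the monomial
$x_1^d$. By Theorem \ref{thm:A}, the Hilbert series is independent of
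$\eta$, and:
\[
\dim_\C\ST(\cA,\eta)-\Psi_d(\cA;1)=\min(3,d)\qquad\text{for all } d\geq 2~.
\]
By \eqref{euler}, $\Psi_d(\cA;t)$ has the form $P(t,t^{d-1})/(1-t)^4$ for
a polynomial $P$ independent of $d$. Its value at $t=1$ is thus a
polynomial in $d$. If $R(\cA)$ were Cohen--Macaulay, then
\eqref{CMseries} and the bigraded Hilbert series of $R(\cA)$ would give
the same conclusion for $\dim_\C\ST(\cA,\eta)$. But $\min(3,d)$ is not a
polynomial function of $d\geq 2$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AHMMS}
T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai, T.~Sato,
\emph{Hessenberg varieties and hyperplane arrangements},
J. Reine Angew. Math. \textbf{764} (2020), 241--286.

\bibitem{AMMN}
T.~Abe, T.~Maeno, S.~Murai, Y.~Numata,
\emph{Solomon--Terao algebra of hyperplane arrangements},
J. Math. Soc. Japan \textbf{71} (2019), 1027--1047.

\bibitem{BR}
J.~W.~Bruce, R.~M.~Roberts,
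\emph{Critical points of functions on analytic varieties},
Topology \textbf{27} (1988), 57--90.

\bibitem{BH}
W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings},
Cambridge University Press, 1993.

\bibitem{CCZZ}
H.~Cai, H.~Chen, S.~Zeng, S.~Zhang,
\emph{Solomon--Terao algebras: top degree, dimension, and homology},
arXiv:2610.16951.

\bibitem{CDFV}
D.~Cohen, G.~Denham, M.~Falk, A.~Varchenko,
\emph{Critical points and resonance of hyperplane arrangements},
Canad. J. Math. \textbf{63} (2011), 1038--1057.

\bibitem{DSSWW}
G.~Denham, H.~Schenck, M.~Schulze, M.~Wakefield, U.~Walther,
\emph{Local cohomology of logarithmic forms},
Ann. Inst. Fourier \textbf{63} (2013), 1177--1203.

\bibitem{OT}
P.~Orlik, H.~Terao, \emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem{Saito}
K.~Saito,
\emph{Theory of logarithmic differential forms and logarithmic vector fields},
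J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{ST}
L.~Solomon, H.~Terao,
\emph{A formula for the characteristic polynomial of an arrangement},
Adv. Math. \textbf{64} (1987), 305--325.

\end{thebibliography}

\end{document}
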